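\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}

\newcommand{\OO}{\mathscr{O}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Ap}{\mathcal{A}^p}
\newcommand{\wh}{\widehat}
\newcommand{\Lo}{\overset{L}{\otimes}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Coh}{Coh}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\ch}{ch}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Fourier-Mukai isomorphisms of moduli]{Fourier-Mukai Isomorphisms between Moduli of Complexes and Moduli of Sheaves on Elliptic Fibrations}
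\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chuang and Lo stated that a relative Fourier-Mukai transform on an elliptic fibration of dimension $n\ge3$ embeds a moduli of PT-type complexes with reflexive $H^{-1}$ into a moduli of Gieseker stable sheaves. We show that this fails in their range of slopes, and find the exact numerical range when the fibres are integral. After a twist by a line bundle, and with no assumption on singular fibres, we replace reflexivity by a necessary and sufficient condition and determine the image. For Chern characters that we call saturated, we obtain an isomorphism between the whole moduli of complexes and the whole Gieseker moduli. On threefolds this applies whenever the normalised discriminant is less than the rank, and that bound is optimal. In every dimension, each Gieseker moduli with coprime rank and fibre degree, for a polarisation close to one from the base, is such an image.
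\end{abstract}

\maketitle

\section{Introduction}

A relative Fourier-Mukai transform trades a moduli problem on an elliptic fibration $X\to S$ for one on a dual fibration $Y\to S$. On surfaces, Bridgeland \cite{Br} proved that moduli of stable sheaves with coprime rank and fibre degree are birational to moduli of rank-one sheaves on $Y$, and isomorphic to them when the discriminant is small compared with the rank. These correspondences have been analysed further by Bernardara-Hein \cite{BH}, Lo-Martinez \cite{LM} and Yoshioka \cite{Y1,Y2}. On threefolds, Bridgeland-Maciocia \cite[Theorem 1.4]{BM} identified each connected component of a moduli of rank-one sheaves with one connected component of a moduli of stable sheaves on the dual fibration.

Less is known for complexes in dimension three or more. Lo \cite{Lo1}, on threefolds, and Chuang-Lo \cite{CL}, in all dimensions, considered open immersions from loci of polynomial stable complexes, in the sense of Bayer \cite{Ba}, to Gieseker moduli. Later work has compared objects with their transforms by changing the notion of stability on one side. Oberdieck-Shen \cite{OS} match stable pairs over a reduced class in the base with $\pi$-stable pairs, and Lo \cite{Lo2} compares slope stability with limit tilt stability. Here we keep PT-type stability on $X$ and Gieseker stability on $Y$, and ask when the two complete moduli are isomorphic.

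\subsection{Overview of results}

Let $\dim X=n\geq 3$, let $Y$ parametrise stable sheaves of rank $a$ and degree $b$ on the fibres of $X$, and let $\Psi:D(X)\to D(Y)$ be the transform. Let $\MM^\sigma$ be a moduli stack of semistable complexes for a polynomial stability $\sigma$ of type W1; on threefolds this type includes PT stability. The substack $\MM^{\sigma,R,P}$ consists of those $E$ for which $H^{-1}(E)$ is (R) reflexive and (P) stable on the general fibre. The main theorem of \cite{CL}, Theorem 4.26 there, says that $\Psi$ gives an open immersion of $\MM^{\sigma,R,P}$ into a Gieseker moduli $\MM^s$ on $Y$, provided that all fibres have trivial dualising sheaves and that the rank $r$ and fibre degree $d$ satisfy $d/r<b/a$.

This statement needs a correction. Example \ref{ex} gives a vector bundle satisfying all these hypotheses whose transform has torsion. Theorem \ref{criterion} is an exact criterion for the absence of torsion. From it we deduce in Theorem \ref{range} that, for fibrations whose fibres are integral in codimension one, the statement holds for all classes with rank $r$, fibre degree $d$ and normalised discriminant $\ell$ if and only if
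\[
 \ell<\min\{rq-dp \;:\; p,q\in\mathbb Z,\ 0<p<r,\ q/p>b/a\}.
\]
The invariant $\ell$ is defined in \eqref{ell}.

Our main results are in Section \ref{sec-moduli}. They assume nothing about singular fibres or about $d/r$. We assume only $\gcd(r,d)=1$, which (P) implies and which cannot be omitted (Example \ref{noncoprime}). We use polarisations close to the pullback of one from $S$. For these (P) is automatic, and $\MM^\sigma$ contains the locus (P) of every other polarisation. Put $\Psi_m(E)=\Psi(E(-mH))$, where $H$ is very ample and $m\gg0$. Theorem \ref{open} says that $\Psi_m(E)$ is Gieseker stable if and only if the failure of $H^{-1}(E)$ to be reflexive is vertical. It gives an open immersion on this locus, which contains $\MM^{\sigma,R,P}$, and it describes the image. For saturated Chern characters (Definition \ref{def-sat}), Theorem \ref{iso} then gives an isomorphism of entire stacks
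\[
 \Psi_m:\MM^\sigma\xrightarrow{\ \sim\ }\MM^s .
\]

One would like this isomorphism for every Chern character. Theorem \ref{necessary} shows that this is impossible, whichever relative transform is used. On threefolds the outcome is exact (Theorem \ref{threefold}): the isomorphism holds for a class and all its modifications by fibre classes if and only if the class is saturated. Every class with $\ell<r$ is saturated, and this bound is optimal for every $(r,d)$. For $n\ge4$ we prove that saturation is necessary only up to lower order terms of the class. Our bound on $m$ is effective only on the reflexive locus.

In Section \ref{sec-sheaves} we start from $Y$. Theorem \ref{all} realises every Gieseker moduli on $Y$ with coprime rank and fibre degree as a whole stack $\MM^\sigma$, and supplies saturated classes in every dimension. It extends \cite[Theorem 1.4]{BM} to all ranks and dimensions, and from connected components to whole moduli. After a twist, it also provides the stability condition asked for in \cite[Remark 5.3]{CL}.

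Surjectivity in these theorems comes from a linear bound on Euler characteristics, Lemma \ref{linear}. The torsion pair arguments of Section \ref{sec-fm} follow \cite{Br,BM,Lo1}. Controlling unstable fibres by elementary modifications is an idea of Friedman \cite{Fr} for surfaces, and the bound in Theorem \ref{range} is a relative of the bound in \cite[Theorem 1.1]{Br}.

\section{Preliminaries and notation}

\subsection{Notation}\label{notation}

We work over $\mathbb C$, and Chern characters lie in rational cohomology. Let $\pi:X\to S$ be a flat morphism of smooth projective varieties whose general fibre is a smooth curve of genus one, and let $n=\dim X$. Fix very ample divisors $H$ on $X$ and $H_S$ on $S$, and put
\[
 L=\pi^*H_S,\qquad H_t=H+tL\quad(t\in\mathbb Z_{\geq 0}).
\]
We write $f$ for the fibre class, $r$ for the rank, $d=c_1\cdot f$ and $\mu=d/r$. For a closed point $s\in S$, the restriction $F_s=F|_{X_s}$ is regarded as a sheaf on $X$. A nonzero sheaf is \emph{$f$-stable} if it is torsion-free and its restriction to the general fibre is stable. In that case $\gcd(r,d)=1$ by \cite{At}.

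Put $\dim_SA=\dim\pi(\supp A)$, and let $\BB_X$ be the category of sheaves with $\dim_SA<\dim S$. A \emph{fibre sheaf} is one with $\dim_SA\le0$. We write $[A]$ for its $1$-cycle and $\deg A=H\cdot[A]$. A subvariety $Z$, or its generic point, is \emph{horizontal} if $\dim\pi(Z)=\dim Z$. A \emph{horizontal $k$-cycle} is a nonempty sum of horizontal subvarieties of dimension $k$, with repetitions allowed.

Let $N_k$ be the $\mathbb Q$-span of the classes $\ch(A)$ with $\dim_SA<k$. Equivalently, it is spanned by the classes of subvarieties whose images have dimension less than $k$. Elements of $N_1$ are called \emph{fibre classes}.

We often restrict to $X'=\pi^{-1}(S')$, where $S'$ is cut out by $k\le n-2$ general members of $|H_S|$. Then $X'$ is smooth and connected, and $N_k$ restricts to zero. By avoiding associated points, we can arrange that the derived restriction of a given sheaf is its ordinary restriction. We can also arrange that a given $f$-stable sheaf stays $f$-stable: for torsion-freeness, embed it in a vector bundle and avoid the associated points of the cokernel. A very general $S'$ achieves this for countably many sheaves at once.

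For $k=n-2$ we obtain an elliptic surface $X_0$. With $\Delta=c_1^2-2r\ch_2$, define
\begin{equation}\label{ell}
 2\ell=\Delta\cdot L^{n-2}-(r^2-1)\chi(\OO_{X_0}).
\end{equation}
We use the same notation for sheaves on $X_0$, where $\ell$ is the number $t$ of \cite{Br}.

A \emph{PT complex} is an object $E\in D(X)$ with cohomology in degrees $-1$ and $0$ such that $H^{-1}(E)$ is nonzero and torsion-free, $H^0(E)$ has finite length, and $\Hom(\OO_x,E)=0$ for all closed points $x$. It lies in the heart $\Ap=\langle\Coh_{\le n-2}(X),\Coh_{\ge n-1}(X)[1]\rangle$.

\subsection{The setup}\label{setup}

We assume $n\ge3$ and conditions (i)--(vi) of \cite[Section 2.2]{CL}. Thus $\wh\pi:Y\to S$ is a second fibration as above, and each of $X,Y$ is a fine relative moduli of stable sheaves on the other. The universal sheaves on $X\times_SY$ define equivalences $\Psi:D(X)\to D(Y)$ and $\Phi:D(Y)\to D(X)$ with $\Phi\Psi\cong[-1]$ and $\Psi\Phi\cong[-1]$. They act on $(r,d)$ through $\mathrm{SL}_2(\mathbb Z)$, with
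\[
 r(\Psi E)=a\,d(E)-b\,r(E),\qquad r(\Phi G)=a\,d(G)+c\,r(G),\qquad a>0 .
\]
For general $y$, the sheaf $\Phi\OO_y$ is a bundle of rank $a$ and degree $b$ on a fibre. We fix a very ample $H'$ on $Y$ and use the notation of Section \ref{notation} on $Y$ as well.

Write $\Psi^i=H^i\circ\Psi$. Let $W_{i,X}$ be the category of sheaves $F$ such that $\Psi F=\wh F[-i]$ for a sheaf $\wh F$. We use the following standard facts and their counterparts on $Y$; see \cite[Sections 3, 4 and 6]{Br} and \cite[Section 6.1]{BBH}.
\begin{itemize}
\item[(F1)] For a sheaf $F$ we have $\Psi^iF=0$ for $i\ne0,1$, and $\Psi^iF\in W_{1-i,Y}$. The pair $(W_{0,X},W_{1,X})$ is a torsion pair, and the $W_0$-part of $F$ is $\Phi^1\Psi^0F$. Moreover $F\in W_{0,X}$ if and only if $\Hom(F,\Phi\OO_y)=0$ for all $y$.
\item[(F2)] $\Psi(E\Lo\pi^*K)\cong\Psi E\Lo\wh\pi^*K$ for $K\in D(S)$. Hence the supports of $E$ and $\Psi E$ have the same image in $S$, and $\Psi$ respects $N_k$.
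\item[(F3)] $\Psi^1F$ vanishes over any open subset of $S$ over which $\supp F$ is finite.
\item[(F4)] If $F$ is stable on the general fibre, then on the general fibre $\Psi F$ is a shift of a stable bundle or of a point sheaf.
\item[(F5)] For $F$ in a bounded family, $F(mH)\in W_{0,X}$ for all $m\gg0$, by Serre vanishing. If $F\in W_{1,X}$ then $F(-H)\in W_{1,X}$, since $F(-H)$ embeds in a sum of copies of $F$.
\end{itemize}

\section{Complexes and Fourier-Mukai transforms}\label{sec-fm}

In this section we decide when the transform of a PT complex is torsion-free. We first show that reflexivity is not enough.

\begin{example}\label{ex}
Let $C$ be an elliptic curve and let $X=C\times\PP^{n-1}\to\PP^{n-1}$, with $H_S$ a hyperplane. Transforms as in Section \ref{setup} exist for all coprime $(a,b)$ with $a>0$ \cite[Section 3]{Br}. Let $V$ be a stable bundle on $C$ of rank $r$ and degree $d$, and let $V_X$ be its pullback.

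If $0<p<r$ and $q/p>d/r$, then $V$ has a quotient bundle of rank $p$ and degree $q$. To see this, take semistable bundles $K$ and $Q$ of types $(r-p,d-q)$ and $(p,q)$. Since $\Ext^1(K,Q)=\Hom(Q,K)^*=0$, the quotient $K\oplus Q\to Q$ extends to every small deformation of $K\oplus Q$. The stack of bundles of type $(r,d)$ is irreducible, so some such deformation is stable. Finally, any two stable bundles of this type differ by a line bundle of degree zero \cite{At}.

Now take $(a,b)=(1,0)$, $(r,d)=(2,-1)$, a quotient line bundle $Q$ of $V$ of degree $1$, and a hyperplane $\Lambda$. Define $F$ by
\[
 0\to F\to V_X\to R\to0,\qquad R=Q\boxtimes\OO_\Lambda .
\]
Then $F$ is locally free and $f$-stable with $\mu(F)<b/a$. It lies in $W_{1,X}$ because $V_X$ does, whereas $R\in\BB_X\cap W_{0,X}$. The sequence does not split, so $\Ext^1(R,F)\ne0$. Its transform is
\[
 0\to\wh R\to\wh F\to\wh{V_X}\to0,
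\]
so $\wh F$ has torsion. By Corollary \ref{points} below, $F[1]\in\MM^{\sigma,R,P}$ for a suitable polarisation.

This contradicts Theorem 3.16 and Corollary 3.17 of \cite{CL}, as well as \cite[Theorem 2.19]{Lo1}, and shows that $\Psi$ does not induce the map of \cite[Theorem 4.26]{CL}. The step that fails in the proof of Theorem 3.16 is the claim that $F_s$ is WIT$_1$ for a general point $s$ of a \emph{divisor} in $S$. We use no result of \cite{CL} that depends on this step.
\end{example}

\begin{lemma}\label{B}
There is a $\mathbb Q$-divisor $B$ on $X$ with $B\cdot f=b/a$ such that a nonzero fibre sheaf $A$ satisfies $\chi(A)>B\cdot[A]$ if $A\in W_{0,X}$, and $\chi(A)\le B\cdot[A]$ if $A\in W_{1,X}$. Also, $K_X\cdot\Gamma=0$ for every integral curve $\Gamma$ in a fibre.
\end{lemma}

\begin{proof}
For a fibre sheaf $A$ we have
\[
 \deg\Psi^0A-\deg\Psi^1A=\chi(\Phi\OO_Y(-H')[1],A)-\chi(\Phi\OO_Y[1],A).
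\]
By Riemann-Roch this equals $\alpha\chi(A)-B_0\cdot[A]$, for a number $\alpha$ and a $\mathbb Q$-divisor $B_0$ independent of $A$. If $A\in W_{1,X}$, the left side is at most zero. If $0\ne A\in W_{0,X}$, it is positive, because $\wh A\in W_{1,Y}$ cannot have finite length by (F3). Taking $A=\OO_x$ gives $\alpha>0$, and we put $B=B_0/\alpha$. Taking $A=\Phi\OO_y$ with $y$ general gives $b=B\cdot af$.

It follows that $\OO_\Gamma(-mH)\notin W_{0,X}$ for $m\gg0$. So this sheaf has a nonzero map to some $P=\Phi\OO_y$. As $P\in W_{1,X}$ has no subsheaf of finite length, $\Gamma\subset\supp P$. Equivalences commute with Serre functors, so $P\otimes\omega_X\cong P$. Restricting to $\Gamma$ and comparing Euler characteristics gives $K_X\cdot\Gamma=0$.
\end{proof}

\begin{lemma}\label{basic}
\begin{enumerate}
\item If $F$ is $f$-stable and $\mu(F)<b/a$, then $F\in W_{1,X}$, and $\wh F$ restricts to a stable bundle on the general fibre.
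\item Let $E$ have cohomology in degrees $-1,0$, with $H^{-1}(E)\in W_{1,X}$ torsion-free and $H^0(E)$ of finite length. Then $\wh E=\Psi E$ is a sheaf, and its largest subsheaf in $\BB_Y$ lies in $W_{1,Y}$.
\item If $G$ is $f$-stable on $Y$ and $r(\Phi G)>0$, then $\Phi^0G$ is $f$-stable, $\Phi^1G\in\BB_X\cap W_{0,X}$, and $\Hom(\OO_x,\Phi G[1])=0$ for all $x$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Since $r(\Psi F)<0$, by (F4) the general fibre of $\Psi F$ is a stable bundle in degree $1$. So $\Psi^0F\in\BB_Y$. The $W_0$-part of $F$ is then torsion, hence zero.

(2) The object $\Psi E$ is an extension of the sheaves $\wh{H^0(E)}$ and $\wh{H^{-1}(E)}$. For $A\in\BB_Y\cap W_{0,Y}$ we have $\Hom(A,\wh E)=\Hom(\wh A[1],E)=\Hom(\wh A,H^{-1}(E))=0$.

(3) The general fibre of $\Phi G$ is a stable bundle in degree $0$. So $\Phi^1G\in\BB_X\cap W_{0,X}$, and the torsion subsheaf $A$ of $\Phi^0G$ lies in $\BB_X\cap W_{1,X}$. As $G$ is torsion-free, $\Hom(A,\Phi^0G)=\Hom(A,\Phi G)=\Hom(\wh A,G)=0$, so $A=0$. Likewise $\Hom(\OO_x,\Phi G[1])=\Hom(\Psi\OO_x,G)=0$.
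\end{proof}

\begin{lemma}\label{Sigma}
Let $E$ be a PT complex and $F=H^{-1}(E)$. Then $E$ has a largest subobject $\Sigma(E)$ in $\Ap$ that lies in $\Coh_{\le n-2}(X)$. We have $\Hom(A,\Sigma(E))=\Hom(A,E)$ for $A\in\Coh_{\le n-2}(X)$, and $\Sigma(E)$ has the same associated points as $F^{**}/F$.
\end{lemma}

\begin{proof}
The long exact cohomology sequence shows that $\Coh_{\le n-2}(X)$ is closed under subobjects, quotients and extensions in $\Ap$. We have $F^{**}/F\subset F[1]\subset E$ in $\Ap$, and $\Hom(\Coh_{\le n-2}(X),F^{**}[1])=0$ by reflexivity. So a subobject $A\in\Coh_{\le n-2}(X)$ of $E$ that contains $F^{**}/F$ meets $F[1]$ exactly in $F^{**}/F$. This gives an exact sequence
\[
 0\to F^{**}/F\to A\to H^0(E).
\]
Since $H^0(E)$ has finite length, there is a largest such $A$, and it has the stated universal property. It has no subsheaf of finite length, so the sequence also gives the claim on associated points.
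\end{proof}

For a stable pair $\OO_X\to A$ on a threefold, $\Sigma(E)$ is the sheaf $A$. For a torsion-free sheaf $F$, consider the condition
\begin{itemize}
\item[(J)] $F_s\in W_{1,X}$ for all $s$ outside a closed subset of codimension at least $2$ in $S$.
\end{itemize}

\begin{theorem}\label{criterion}
Let $E$ be a PT complex with $F=H^{-1}(E)\in W_{1,X}$. The following are equivalent:
\begin{itemize}
\item[(a)] $\wh E$ has no nonzero subsheaf in $\BB_Y$;
\item[(b)] $\Hom(\BB_X\cap W_{0,X},E)=0$;
\item[(c)] $\Sigma(E)\in W_{1,X}$, and $F$ satisfies {\rm (J)}.
\end{itemize}
If {\rm (J)} fails, then $F_s\notin W_{1,X}$ for the general point $s$ of some prime divisor in $S$.
\end{theorem}

\begin{proof}
Let $T$ be the largest subsheaf of $\wh E$ in $\BB_Y$. By Lemma \ref{basic}, $T\in W_{1,Y}$. Since $\Psi$ takes $\BB_X\cap W_{0,X}$ onto $\BB_Y\cap W_{1,Y}$, (a) and (b) are equivalent.

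All associated points of $F$ and of $\wh E/T$ dominate $S$, so both sheaves are flat over the codimension one points of $S$. Hence, outside a closed subset of codimension at least $2$ in $S$, both are flat and $H^0(E)$ vanishes. For $s$ outside this subset, (F2) gives $\Psi(F_s)[1]\cong\wh E\Lo\OO_{Y_s}$, so
\[
 \Psi^0(F_s)\cong\Tor_1^{\OO_S}(\wh E,\OO_s)\cong\Tor_1^{\OO_S}(T,\OO_s).
\]
By the local criterion, this vanishes exactly when $T$ is flat over $S$ along $Y_s$. As $T$ is $\OO_S$-torsion, that means $s\notin\wh\pi(\supp T)$. Thus (J) is equivalent to $\dim_ST\le n-3$, and the last assertion follows.

Suppose (a) and (b) hold. Then (J) holds, and the $W_0$-part of $\Sigma(E)$ is zero by Lemma \ref{Sigma}. Conversely, suppose (c) holds. Then $\wh T$ lies in $W_{0,X}$ and has dimension at most $n-2$. Therefore
\[
 \Hom(T,\wh E)=\Hom(\wh T,E)=\Hom(\wh T,\Sigma(E))=0,
\]
and $T=0$.
\end{proof}

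If $F$ is reflexive then $\Sigma(E)=0$. So the conclusion of \cite[Theorem 3.16]{CL} holds exactly when (J) does, whatever the singular fibres are. We now examine the two conditions in (c).

\begin{lemma}\label{vertical}
A sheaf in $W_{1,X}$ has no horizontal associated point. Conversely, if $A$ has no horizontal associated point, then $A(-mH)\in W_{1,X}$ for $m\gg0$.
\end{lemma}

\begin{proof}
A horizontal associated point with closure $Z$ gives a subsheaf $A'$ with support $Z$. There is an open subset of $S$, meeting $\pi(Z)$, over which $Z$ is finite. So $\Psi^0A'\ne0$ by (F2) and (F3).

For the converse, $A$ has a finite filtration whose factors are torsion-free of rank one on closures $Z$ of associated points. Each factor embeds in some $\OO_Z(jH)$, so it is enough to treat $A=\OO_Z$ with $Z$ not horizontal. Suppose that the $W_0$-part $I$ of $\OO_Z(-mH)$ is nonzero. For general $s\in\pi(Z)$, the fibre $Z_s$ is one-dimensional. By generic flatness, $I_s$ is a subsheaf of finite colength in $\OO_{Z_s}(-mH)$. It lies in $W_{0,X}$, being a quotient of $I$. Lemma \ref{B} gives
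\[
 B\cdot[Z_s]<\chi(I_s)\le\chi(\OO_{Z_s})-m\,H\cdot[Z_s].
\]
The invariants of $Z_s$ are constant for general $s$, so this bounds $m$.
\end{proof}

For $d/r<b/a$, put
\[
 \kappa=\min\{rq-dp: p,q\in\mathbb Z,\ 0<p<r,\ q/p>b/a\},
\]
with $\kappa=\infty$ if $r=1$.

\begin{proposition}\label{jump}
Every $f$-stable sheaf on $X$ or on $X_0$ has $\ell\ge0$. Let $E$ be a PT complex such that $F=H^{-1}(E)$ is $f$-stable, has $\mu(F)<b/a$, and is locally free over the complement of a closed subset of codimension at least $2$ in $S$. Then $F$ satisfies {\rm (J)} in each of the following cases:
\begin{enumerate}
\item $(rB-c_1(F))\cdot\Gamma\ge\ell(F)$ for every integral curve $\Gamma$ in a fibre;
\item the fibres of $\pi$ are integral outside codimension $2$ in $S$, and $\ell(F)<\kappa$.
\end{enumerate}
\end{proposition}

\begin{proof}
For the first claim we may work on $X_0$. Taking the double dual does not increase $\ell$, so we may assume that the sheaf is locally free. Its bundle of traceless endomorphisms has no sections on the general fibre, where $K_{X_0}$ is trivial. So this bundle has $h^0=h^2=0$, and Riemann-Roch gives $2\ell=h^1\ge0$.

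Next, let $0\to F_0\to F_1\to A\to0$ be exact on $X_0$, with $A$ a fibre sheaf. Since $K_{X_0}\cdot[A]=0$ by Lemma \ref{B}, we have $\ch_2(A)=\chi(A)$, and so
\begin{equation}\label{modif}
 \ell(F_1)=\ell(F_0)-\big(r\chi(A)-c_1(F_0)\cdot[A]\big)+\tfrac12[A]^2 .
\end{equation}

Suppose (J) fails. By Theorem \ref{criterion}, a general $X_0$ contains a fibre $X_s$ such that the $W_0$-part $A$ of $F_s$ is nonzero. We may assume that $F_0=F|_{X_0}$ is locally free and, in case (2), that $X_s$ is integral. As $X_s$ is Cohen-Macaulay, $[A]\ne0$. Let $F_1\subset F_0(X_s)$ be the preimage of $A\subset F_0(X_s)/F_0\cong F_s$. It is $f$-stable, and $[A]^2\le0$. So \eqref{modif} and Lemma \ref{B} give
\[
 \ell(F)\ge r\chi(A)-c_1(F)\cdot[A]>(rB-c_1(F))\cdot[A].
\]
This is impossible in case (1). In case (2), write $[A]=pf$ and $\chi(A)=q$, so that $0<p\le r$ and $q/p>b/a$. If $p=r$, then $q\le\chi(F_s)=d$, contrary to $d/r<b/a$. Hence $\ell(F)\ge rq-dp\ge\kappa$, which is again a contradiction.
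\end{proof}

\begin{theorem}\label{range}
Let $r>0$ and $d$ be coprime, with $d/r<b/a$.
\begin{enumerate}
\item Let $E$ be a PT complex such that $H^{-1}(E)$ is reflexive and $f$-stable of type $(r,d)$. If either condition of Proposition \ref{jump} holds, then $\Psi E$ is an $f$-stable sheaf.
\item For every $n\ge3$ and every integer $\ell\ge\kappa$, there is a reflexive $f$-stable sheaf $F$ on $C\times\PP^{n-1}$ with invariants $(r,d,\ell)$ such that $\wh F$ has torsion.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) A reflexive sheaf is locally free outside codimension $3$ in $X$, and $\Sigma(E)=0$. Apply Proposition \ref{jump}, Theorem \ref{criterion} and Lemma \ref{basic}(1).

(2) Here $r\ge2$. Choose $(p_0,q_0)$ attaining $\kappa$. For $1\le i\le\ell-\kappa$, choose $(p_i,q_i)$ with $0<p_i<r$ and $rq_i-dp_i=1$. As in Example \ref{ex}, take quotients $V\to Q_i$ of these types and distinct hyperplanes $\Lambda_i$. Put
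\begin{equation}\label{construct}
 F=\ker\Big(V_X\to\bigoplus_iQ_i\boxtimes\OO_{\Lambda_i}\Big).
\end{equation}
The target is pure of codimension one, so $F$ is reflexive. The map is surjective on $X_0=C\times\PP^1$, so \eqref{modif} gives $\ell(F)=\sum(rq_i-dp_i)=\ell$. For general $s\in\Lambda_0$, the sheaf $F_s$ contains $\Tor_1^{\OO_S}(Q_0\boxtimes\OO_{\Lambda_0},\OO_s)\cong Q_0$. By Lemma \ref{B} this is not in $W_{1,X}$. So (J) fails, and Theorem \ref{criterion} applies to $F[1]$.
\end{proof}

\section{Polarisations and boundedness}

Until Proposition \ref{twist} we do not use $Y$, and we allow $n=2$.

\subsection{Polarisations close to the base}

We need one polarisation that works for all sheaves of a given class. On surfaces this is due to Friedman \cite{Fr}; for multipolarisations see Halic \cite{Ha}. The induction on the rank below is the one used by Langer \cite[Section 3]{La2} to change polarisations.

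Let $\Omega$ be a product of $n-2$ nef $\mathbb Q$-divisors, and write $(x,y)=x\cdot y\cdot\Omega$. Let $A$ be a nef $\mathbb Q$-divisor with $(A,A)>0$. By the Hodge index theorem, the form is negative semidefinite on $A^\perp$. By Bogomolov's inequality in the form \cite[Theorem 3.2]{La1}, a torsion-free sheaf $F$ that is slope semistable for the curve class $A\Omega$ satisfies $\Delta(F)\Omega\ge0$.

For a subquotient $F'$ of $F$ of positive rank, put $\xi(F')=c_1(F')/r(F')-c_1(F)/r(F)$. For a product $\gamma$ of $n-1$ nef classes, put
\[
 \lambda_\gamma(F)=\max_{0\ne F'\subset F}\xi(F')\cdot\gamma\ \ge0 .
\]
If $F$ has rank $r$ and is filtered with torsion-free factors $F_i$ of ranks $r_i$, then
\begin{equation}\label{disc}
 \frac{\Delta(F)\Omega}{r}=\sum_i\frac{\Delta(F_i)\Omega}{r_i}-\sum_ir_i(\xi_i,\xi_i),\qquad \xi_i=\xi(F_i).
\end{equation}

\begin{lemma}\label{change}
Let $A_0,A_1$ be nef $\mathbb Q$-divisors with $(A_0,A_0)>0$, and let $F$ be torsion-free of rank $r$. Put $\delta=\max(\Delta(F)\Omega,0)$. There is a constant $C_r$, depending only on $r$, such that
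\[
 \lambda_{A_1\Omega}(F)\le C_r\,(A_0,A_1)\left(\frac{\lambda_{A_0\Omega}(F)}{(A_0,A_0)}+\sqrt{\frac{\delta}{(A_0,A_0)}}\right).
\]
\end{lemma}

\begin{proof}
For $s\ge0$ and $A=A_0+sA_1$, define $\theta_s\ge0$ by
\[
 \theta_s^2=\frac{(A,A_1)^2-(A,A)(A_1,A_1)}{(A,A)} .
\]
The numerator is independent of $s$, so $\theta_s\le\theta_0\le(A_0,A_1)/\sqrt{(A_0,A_0)}$. The Cauchy-Schwarz inequality on $A^\perp$ gives
\begin{equation}\label{CS}
 |(\xi,A_1)|\le\theta_s\sqrt{-(\xi,\xi)}\qquad\text{for }\xi\in A^\perp .
\end{equation}

As $F'$ ranges over subsheaves with $0<r(F')<r$, the pairs $((\xi(F'),A_0),(\xi(F'),A_1))$ lie in a lattice and are bounded above in both coordinates. Finitely many of them therefore dominate all the others. So $g(s)=\max_{F'}(\xi(F'),A_0+sA_1)$ is the maximum of finitely many affine functions with rational coefficients.

Suppose $g(s)=0$ with $s$ rational. Then there is a sequence $0\to F_1\to F\to F_2\to0$ of nonzero torsion-free $A\Omega$-semistable sheaves with $\xi_i\in A^\perp$. All the summands on the right of \eqref{disc} contribute nonnegatively. With \eqref{CS} we obtain
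\begin{equation}\label{wall}
 \Delta(F_i)\Omega\le\delta,\qquad|(\xi_i,A_1)|\le\theta_s\sqrt\delta .
\end{equation}

We claim that if $F$ is $A_0\Omega$-semistable, then $\lambda_{A_1\Omega}(F)\le(r-1)\theta_0\sqrt\delta$. This is clear if the left side is zero. Otherwise $g(0)\le0$ and $g(s)>0$ for large $s$, so $g$ has a rational zero $s\ge0$. Apply induction on the rank to $F_1$ and $F_2$, with $A$ in place of $A_0$. The claim then follows from \eqref{wall} and from the inequality
\begin{equation}\label{max}
 \lambda_{A_1\Omega}(F)\le\max_i\big(\lambda_{A_1\Omega}(F_i)+(\xi_i,A_1)\big),
\end{equation}
which holds for every filtration with torsion-free factors.

In general, let $F_i$ be the Harder-Narasimhan factors for $A_0\Omega$, and put $\lambda=\lambda_{A_0\Omega}(F)$. Write $\xi_i=u_iA_0+\eta_i$ with $\eta_i\in A_0^\perp$. Then $|u_i|\le r\lambda/(A_0,A_0)$. With $M=\delta+r^3\lambda^2/(A_0,A_0)$, equation \eqref{disc} gives $\Delta(F_i)\Omega\le rM$ and $-(\eta_i,\eta_i)\le M$. By the claim, \eqref{CS} and \eqref{max},
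\[
 \lambda_{A_1\Omega}(F)\le(r-1)\theta_0\sqrt{rM}+r\lambda\frac{(A_0,A_1)}{(A_0,A_0)}+\theta_0\sqrt M ,
\]
which implies the lemma.
\end{proof}

\begin{proposition}\label{adiabatic}
Fix a class $v$ with $r>0$ and $\gcd(r,d)=1$. There is $t_0$ such that, for $t\ge t_0$ and $F$ torsion-free of class $v$, the following are equivalent: $F$ is $f$-stable; $F$ is slope stable for $H_t$; $F$ is slope semistable for $H_t$. The $f$-stable sheaves of class $v$ form a bounded family.
\end{proposition}

\begin{proof}
Boundedness follows from the equivalence by \cite[Theorem 3.3.7]{HL}. For the equivalence we may assume $r\ge2$. All bounds below are independent of $F$. Put $\gamma_i=H^iL^{n-1-i}$, so that $\gamma_0$ is a positive integer multiple of $f$.

Let $F$ be $f$-stable. Then $\xi(F')\gamma_0\le-1/r^2$ for all $F'\subset F$ with $0<r(F')<r$. In the preceding proof take $\Omega=L^{n-2}$, $A_0=H$ and $A_1=L$. The function $g$ is strictly decreasing and is negative for large $s$. If $g(s)=0$, then \eqref{wall} gives
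\[
 r^{-4}\le\delta\,\frac{(H,L)^2}{(H,H)+2s(H,L)} .
\]
This bounds $s$. Hence $F$ is $(H+s_0L)L^{n-2}$-semistable for a fixed $s_0$.

Lemma \ref{change}, with $A_0=H+s_0L$ and $A_1=H$, now bounds $\lambda_{\gamma_1}(F)$. For $2\le i\le n-1$, apply it with $\Omega=H^{i-1}L^{n-1-i}$, $A_0=L$ and $A_1=H$. This is allowed because $(L,L)=H^{i-1}L^{n+1-i}>0$, and it bounds $\lambda_{\gamma_i}(F)$ in terms of $\lambda_{\gamma_{i-1}}(F)$. Consequently
\[
 \xi(F')H_t^{n-1}\le-t^{n-1}/r^2+O(t^{n-2})
\]
uniformly, and $F$ is slope stable for large $t$.

Conversely, let $F$ be slope semistable for $h=L+H/t$, with $t\geq 1$. Put $\lambda_k=\lambda_{h^kL^{n-1-k}}(F)$, so that $\lambda_{n-1}=0$. Apply Lemma \ref{change} with $\Omega=h^{k-1}L^{n-1-k}$, $A_0=h$ and $A_1=L$. Here $\delta$ is bounded, and $(h,L)\le(h,h)\le h^n=O(1/t)$. Thus
\[
 \lambda_{k-1}\le C_r\lambda_k+O(t^{-1/2}).
\]
It follows that $\lambda_0<1/r^2$ for large $t$, and hence $\lambda_0=0$. So $F$ is semistable on the generic fibre. By coprimality and openness of stability, $F$ is $f$-stable.
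\end{proof}

\subsection{A linear bound}

\begin{lemma}\label{linear}
Fix a class $v$ of positive rank. There is a constant $M\geq 0$ with the following property. If $F$ is $f$-stable, $A$ and $A'$ are fibre sheaves, and $\ch(F)=v+\ch(A)-\ch(A')$, then
\[
 \chi(A)-\chi(A')\le M(1+\deg A+\deg A').
\]
\end{lemma}

\begin{proof}
Suppose $n=2$, and put $z=[A]-[A']$. The sheaf $F$ is slope stable for some polarisation, so
\[
 0\le\Delta(F)=\Delta(v)+(2c_1(v)-rK_X)\cdot z+z^2-2r(\chi(A)-\chi(A')).
\]
We have $z^2\le0$, and the term linear in $z$ is bounded by a multiple of $\deg A+\deg A'$. This proves the lemma for $n=2$.

Suppose $n\ge3$. If the lemma failed, it would fail along a sequence of triples $(F,A,A')$. So we may consider countably many triples, and take a very general $X'=\pi^{-1}(S')$ with $S'\in|H_S|$. The restrictions $F'=F|_{X'}$ are $f$-stable of class $v|_{X'}$, so they form a bounded family. There is then a single $j$ such that
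\[
 H^i(F'(jH+kL))=0\qquad\text{for all }F',\ i>0,\ k\ge0 .
\]
Indeed, the $F'$ have left resolutions whose first $n$ terms are sums of line bundles $\OO(-a_iH)$, with $a_i$ independent of $F'$, and Kodaira vanishing applies to these terms.

Consider the sequences
\[
 0\to F(jH+(k-1)L)\to F(jH+kL)\to F'(jH+kL)\to0 .
\]
They show that, for $i\ge2$, the group $H^i(F(jH+kL))$ is independent of $k\ge0$. It vanishes for $k\gg0$, by the Leray spectral sequence and Serre vanishing on $S$, because $R^i\pi_*=0$ for $i\geq 2$. Also $H^0(F(jH+kL))=0$ for $k\ll0$, as $F$ is torsion-free. Therefore
\[
 \chi(F(jH))\le h^0(F(jH))\le\sum_{k\le0}h^0(F'(jH+kL)).
\]
Each summand is at most the fixed number $h^0(F'(jH))=\chi(F'(jH))$. The maximal slopes of the $F'$ are bounded and $L|_{X'}$ has positive degree, so only a bounded number of summands are nonzero. Hence
\[
 \chi(F(jH))=\chi(ve^{jH})+\chi(A)-\chi(A')+j(\deg A-\deg A')
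\]
is bounded above, as required.
\end{proof}

We now compare this bound with Lemma \ref{B} after a large twist.

\begin{proposition}\label{twist}
Fix classes $v$ on $X$ and $w$ on $Y$ of positive rank. The following hold for all $m\gg0$.
\begin{enumerate}
\item Let $F$ be $f$-stable with $\ch(F)=ve^{-mH}+\ch(Q)$, where $0\ne Q\in\BB_X\cap W_{0,X}$. Put $k=\dim_SQ$. Then $\supp Q$ is finite over the generic point of each $k$-dimensional component of its image in $S$.
\item There is no pair of an $f$-stable sheaf $G$ and a sheaf $0\ne T\in\BB_Y\cap W_{1,Y}$ with
\[
 \ch(G)\equiv we^{mH'}-\ch(T)\pmod{N_k},\qquad k=\dim_ST .
\]
\end{enumerate}
\end{proposition}

\begin{proof}
Suppose that one of the statements fails along a sequence $m\to\infty$. We may assume that $k\le n-2$ is constant. Cut $S$ by $k$ members of $|H_S|$ that are very general for all the sheaves involved and their transforms. Denote restrictions by primes, and apply Lemma \ref{linear} on $X'$ or $Y'$ to the fixed class $v|_{X'}$ or $w|_{Y'}$.

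(1) The sheaf $Q'$ is a fibre sheaf, and it lies in $W_{0,X}$ as a quotient of $Q$. Since the conclusion fails, $\deg Q'\ge1$. Choose $\beta$ with $\beta H+B$ ample. By Lemma \ref{B}, and by Lemma \ref{linear} applied to $F'(mH)$,
\[
 (m-\beta)\deg Q'\le\chi(Q'(mH))\le2M\deg Q' .
\]
This bounds $m$, a contradiction.

(2) The sheaf $T'$ is a nonzero fibre sheaf. By (F2), $\Phi T'\cong\wh T|_{X'}[-1]$, so $T'\in W_{1,Y}$. In particular $\deg T'\ge1$. By Lemma \ref{B} on $Y$, and by Lemma \ref{linear} applied to $G'(-mH')$, there is a constant $\beta$ with
\[
 (m-\beta)\deg T'\le-\chi(T'(-mH'))\le2M\deg T' .
\]
Again $m$ is bounded.
\end{proof}

\section{Moduli of stable complexes}\label{sec-moduli}

Let $v$ be a class on $X$ with $r>0$ and $\gcd(r,d)=1$. From now on $\sigma$ is any polynomial stability of type W1 (Appendix \ref{app}) whose ample class is $H_t$, with $t\ge t_0$ as in Proposition \ref{adiabatic}. Let $\MM^\sigma(v)$ be the stack of $\sigma$-semistable $E\in\Ap$ with $\ch(E)=-v$.

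For a class $w$ on $Y$ with positive rank coprime to its fibre degree, let $\MM^s(w)$ be the stack of Gieseker stable sheaves of class $w$. We take the polarisation $H'_{t'}$, with $t'$ large in terms of $w$. By Proposition \ref{adiabatic} there are no strictly semistable sheaves, so the coarse moduli space is projective.

\begin{corollary}\label{points}
The points of $\MM^\sigma(v)$ are the PT complexes of class $-v$ with $H^{-1}$ $f$-stable. The points of $\MM^s(w)$ are the $f$-stable sheaves of class $w$.
\end{corollary}

\begin{proof}
The number $t_0$ found in Proposition \ref{adiabatic} depends only on $\ch_0,\ch_1,\ch_2$. These agree for $v$ and $H^{-1}(E)$, since $n\ge3$. Now apply that proposition and Lemma \ref{W1}.
\end{proof}

Both stacks are open in the stack of complexes without negative self-extensions \cite{Li}, and $\MM^\sigma(v)$ is of finite type \cite[Lemma 4.8, Corollary 4.11]{CL}. A Fourier-Mukai equivalence induces an isomorphism of the ambient stacks. To identify two open substacks under it, we therefore need only compare their $\mathbb C$-points.

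\subsection{The largest open immersion}

Put $\Psi_m(E)=\Psi(E(-mH))$, and let $w_m$ be the class of $\Psi_m(E)$ when $\ch(E)=-v$.

\begin{definition}
A PT complex $E$ with $F=H^{-1}(E)$ is \emph{vertical} if $F^{**}/F$ has no horizontal associated point.
\end{definition}

\begin{theorem}\label{open}
There is $m_0$, depending on $v$, such that the following hold for all $m\ge m_0$.
\begin{enumerate}
\item For $E\in\MM^\sigma(v)$, the object $\Psi_m(E)$ is a sheaf. It is Gieseker stable if $E$ is vertical, and it has torsion otherwise.
\item The vertical objects form an open substack $\MM^{\sigma,\mathrm{vert}}(v)$, and $\Psi_m$ induces an open immersion
\[
 \MM^{\sigma,\mathrm{vert}}(v)\hookrightarrow\MM^s(w_m).
\]
Its image consists of those $G$ for which $\Phi^1G$ is a fibre sheaf.
\end{enumerate}
\end{theorem}

\begin{proof}
Consider only those $m$ with $\mu(ve^{-mH})<b/a$. By Lemma \ref{basic}, $\Psi_m(E)$ is a sheaf that restricts to a stable bundle on the general fibre. By Corollary \ref{points}, it lies in $\MM^s(w_m)$ if and only if it is torsion-free. By Theorem \ref{criterion}, this happens if and only if
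\begin{equation}\label{Um}
 \Sigma(E)(-mH)\in W_{1,X}\quad\text{and}\quad F(-mH)\text{ satisfies (J)},
\end{equation}
where $F=H^{-1}(E)$. So \eqref{Um} defines the open substack $U_m=\MM^\sigma(v)\cap\Psi_m^{-1}\MM^s(w_m)$. By (F5), $U_m\subset U_{m+1}$. By Lemmas \ref{Sigma} and \ref{vertical}, every object of $U_m$ is vertical.

Conversely, let $E$ be vertical. The same two lemmas give the first condition of \eqref{Um} for $m\gg0$. The components of $\supp(F^{**}/F)$ have dimension at most $n-2$ and are not horizontal, so their images have dimension at most $n-3$. The singular locus of $F^{**}$ also has dimension at most $n-3$. Thus Proposition \ref{jump}(1) gives (J) as soon as
\begin{equation}\label{effective}
 (rB-c_1(v)+rmH)\cdot\Gamma\ge\ell(v)
\end{equation}
for all integral curves $\Gamma$ in fibres, and this holds for $m\gg0$.

So $\bigcup U_m$ is the vertical locus. As $\MM^\sigma(v)$ is noetherian, the chain $U_m$ is eventually constant. This proves (1) and gives the open immersion.

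If $G=\Psi_m(E)$, then $\Phi^1G=H^0(E)(-mH)$ is a fibre sheaf. Conversely, take $G\in\MM^s(w_m)$ and put $Q=\Phi^1G$. By Lemma \ref{basic}(3), $\Phi^0G$ is $f$-stable, $Q\in\BB_X\cap W_{0,X}$, and
\begin{equation}\label{back}
 \ch(\Phi^0G)=ve^{-mH}+\ch(Q).
\end{equation}
Enlarge $m_0$ so that Proposition \ref{twist}(1) applies. If $Q$ is a fibre sheaf, it then has finite length. By Lemma \ref{basic}(3) again, $E=\Phi(G)(mH)[1]$ is a PT complex. So $E\in U_m$ and $\Psi_m(E)=G$.
\end{proof}

\begin{remark}
Let $\sigma'$ be of type W1 for an arbitrary polarisation. By Lemma \ref{W1} and Corollary \ref{points}, the stack $\MM^{\sigma',R,P}$ of \cite{CL} is an open substack of $\MM^{\sigma,\mathrm{vert}}(v)$. It therefore does admit an open immersion into a Gieseker moduli on $Y$, for every slope and all singular fibres, provided that $\Psi$ is replaced by $\Psi_m$. On this substack, any $m$ satisfying $\mu(ve^{-mH})<b/a$ and \eqref{effective} will do. Under the hypotheses of Theorem \ref{range}(1), one may take $m=0$.
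\end{remark}

\begin{example}\label{noncoprime}
Theorem \ref{open}(1) fails without coprimality, even for vector bundles. Take $V\to Q$ of types $(2,-1)$ and $(1,1)$ as in Example \ref{ex}, and a smooth quadric $\Lambda\subset\PP^{n-1}$. Put
\[
 F_1=\ker(V_X(L)\to Q\boxtimes\OO_\Lambda(1)).
\]
If $e$ is the class of $\{\mathrm{pt}\}\times\PP^{n-1}$, then $\ch(F_1)\equiv\ch(V_X)-3eL$ modulo $L^2$. The spaces of maps from $V_X$ to $V_X(L)$ and to $Q\boxtimes\OO_\Lambda(1)$ have dimensions $n$ and $3n$. So there is a nonsplit extension $0\to F_1\to F\to V_X\to0$.

For $t\gg0$, both ends are slope stable of the same slope. By the proof of Lemma \ref{W1}, a proper subobject $E'\subset F[1]$ can destabilise only if $K=H^{-1}(E')$ has that slope and $0<r(K)<4$. Such a $K$ is saturated in $F$, hence reflexive. As the extension is nonsplit, $K=F_1$, and reflexivity of $V_X$ then forces $E'=F_1[1]$. The leading coefficient of $2Z_\sigma(E')-Z_\sigma(F[1])$ is a positive multiple of $\rho_{n-2}$, so $E'$ has smaller phase. Thus $F[1]$ is $\sigma$-stable.

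For $m\gg0$, however, the sheaves $\Psi_m(F_1[1])$ and $\Psi_m(V_X[1])$ have equal rank, and their first Chern classes differ by $3aL$. So the former destabilises $\Psi_m(F[1])$ for every polarisation.
\end{example}

\subsection{An isomorphism of moduli stacks}

A single condition on $v$ controls both the domain and the image in Theorem \ref{open}.

\begin{definition}\label{def-sat}
Let $1\le k\le n-2$. The class $v$ is \emph{$k$-saturated} if there is no $f$-stable sheaf $F$ with
\[
 \ch(F)\equiv v+[Z]\pmod{N_k}
\]
for a horizontal $k$-cycle $Z$. It is \emph{saturated} if it is $k$-saturated for all such $k$.
\end{definition}

Saturation is unaffected by adding fibre classes to $v$.

\begin{theorem}\label{iso}
If $v$ is saturated, then for all $m\gg0$ the functor $\Psi_m$ induces an isomorphism of stacks
\[
 \MM^\sigma(v)\xrightarrow{\ \sim\ }\MM^s(w_m).
\]
\end{theorem}

\begin{proof}
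Suppose that $E\in\MM^\sigma(v)$ is not vertical, and put $F=H^{-1}(E)$. Then $F^{**}/F$ has a subsheaf $A$ whose support is a horizontal subvariety $Z$ of some dimension $k\le n-2$. We have $k\ge1$, because $\Sigma(E)$ has no subsheaf of finite length. The preimage of $A$ in $F^{**}$ is $f$-stable of class
\[
 v+\ch(H^0(E))+\ch(A)\equiv v+j[Z]\pmod{N_k}
\]
for some $j\ge1$. This contradicts saturation. So $\MM^{\sigma,\mathrm{vert}}(v)=\MM^\sigma(v)$.

Suppose that $G\in\MM^s(w_m)$ is not in the image. By Theorem \ref{open}, $Q=\Phi^1G$ has $k=\dim_SQ\ge1$. By \eqref{back} and Proposition \ref{twist}(1), $\ch(Q(mH))\equiv[Z]$ modulo $N_k$ for a horizontal $k$-cycle $Z$. The $f$-stable sheaf $(\Phi^0G)(mH)$ then has class congruent to $v+[Z]$, which again contradicts saturation.
\end{proof}

\begin{theorem}\label{necessary}
Suppose that $v$ is not $k$-saturated. Then there are a class $v'\equiv v\pmod{N_k}$ and an object $E\in\MM^\sigma(v')$ with the following property. For every dual fibration and transform $\Psi$ as in Section \ref{setup}, and every line bundle $\mathcal L$ on $X$, no shift of $\Psi(E\otimes\mathcal L)$ is a torsion-free sheaf.
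\end{theorem}

\begin{proof}
Let $F_1$ be $f$-stable with $\ch(F_1)\equiv v+[Z_1]+\dots+[Z_j]$, where the $Z_i$ are horizontal of dimension $k$. Choose $F_1\supset\dots\supset F_{j+1}$ with $F_i/F_{i+1}$ torsion-free of rank one on $Z_i$. Let $F\subset F_1^{**}$ be the preimage of the largest finite length subsheaf of $F_1^{**}/F_{j+1}$. Then $\ch(F)\equiv v$, and the generic point of $Z_1$ is associated to $F^{**}/F$. Moreover $\Ext^1(\OO_x,F)=\Hom(\OO_x,F^{**}/F)=0$ for all $x$.

Choose a line bundle $A$ on a general fibre and a map $F\to A$ that is neither zero nor surjective. Let $E$ be its cone. The triangle $A\to E\to F[1]$ shows that $E$ is a PT complex. It is not vertical, it has $H^0(E)\ne0$, and it lies in $\MM^\sigma(v')$ for $v'=\ch(F)-\ch(A)\equiv v$.

Every $E\otimes\mathcal L$ is again a non-vertical PT complex with $H^0\neq0$, so we may ignore $\mathcal L$. The sheaf $H^0(\Psi E)$ surjects onto $\Psi^0H^0(E)\ne0$. So if a shift of $\Psi E$ is a torsion-free sheaf, then $\Psi E$ itself is one. This would give $\Hom(\BB_X\cap W_{0,X},E)=0$, and hence $\Sigma(E)\in W_{1,X}$. That contradicts Lemmas \ref{Sigma} and \ref{vertical}.
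\end{proof}

\subsection{The threefold case}

\begin{theorem}\label{threefold}
Let $n=3$, and let $v$ have $r>0$ and $\gcd(r,d)=1$.
\begin{enumerate}
\item The class $v$ is saturated if and only if the conclusion of Theorem \ref{iso} holds for every class that differs from $v$ by a fibre class.
\item If $\ell(v)<r$, then $\Psi_m:\MM^\sigma(v)\to\MM^s(w_m)$ is an isomorphism for all $m\gg0$.
\item For every such pair $(r,d)$ and every integer $\ell\ge r$, there is a class on $C\times\PP^2$ with invariants $(r,d,\ell)$ whose stack $\MM^\sigma$ contains an object as in Theorem \ref{necessary}.
\end{enumerate}
\end{theorem}

\begin{proof}
Only $k=1$ occurs, so (1) follows from Theorems \ref{iso} and \ref{necessary}.

Fibre classes do not affect $r$, $d$ or $\ell$. If $F$ is $f$-stable with $\ch(F)\equiv v+[Z]$ for a horizontal $1$-cycle $Z$, then
\[
 0\le\ell(F)=\ell(v)-r\,L\cdot Z\le\ell(v)-r .
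\]
So $\ell(v)<r$ implies that $v$ is saturated, and (2) follows.

For (3), write $\ell=jr+e$ with $j\ge1$ and $0\le e<r$. Apply the construction \eqref{construct} to $e$ quotients with $rq_i-dp_i=1$. This gives an $f$-stable sheaf $F$ with $\ell(F)=e$. Let $Z$ be a line in $\{\mathrm{pt}\}\times\PP^2$. The class $\ch(F)-j[Z]$ has invariants $(r,d,\ell)$ and is not saturated. Now apply Theorem \ref{necessary}.
\end{proof}

\begin{remark}
Part (2) puts no condition on $\ch_3$ or on the fibre part of $\ch_2$. The stacks in question therefore contain, in general, complexes with $H^0\ne0$ and with $H^{-1}$ not reflexive, such as cones of non-surjective maps from a bundle to a line bundle on a fibre. For $n\ge4$, no bound on $\ell$ can replace saturation: the class $\ch(V_X)-[Z]$, with $Z$ a horizontal line, has $\ell=0$ and is not $1$-saturated.
\end{remark}

\section{Moduli of torsion-free sheaves}\label{sec-sheaves}

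We finish by prescribing the moduli on $Y$.

\begin{theorem}\label{all}
Let $w$ be a class on $Y$ with positive rank coprime to its fibre degree. Let $v_m$ be the image of $we^{mH'}$ under $\Phi$. The following hold for all $m\gg0$.
\begin{enumerate}
\item The functor $E\mapsto\Psi(E)(-mH')$ induces an isomorphism $\MM^\sigma(v_m)\cong\MM^s(w)$.
\item The shift $E\mapsto E[-1]$ identifies $\MM^\sigma(v_m)$ with the whole stack of $H_t$-Gieseker stable sheaves of class $v_m$ on $X$.
\item The class $v_m$ is saturated. Hence Theorem \ref{iso} applies to every class that differs from $v_m$ by a fibre class.
\end{enumerate}
\end{theorem}

\begin{proof}
For $m\gg0$ we have $r(v_m)>0$. Also $\mu(v_m)<b/a$, because $\Psi$ takes $v_m$ to a class of negative rank. The sheaves $G\in\MM^s(w)$ form a bounded family, so we may assume that all $G(mH')$ lie in $W_{0,Y}$. By Lemma \ref{basic}(3), $\Phi(G(mH'))$ is then an $f$-stable sheaf, and its shift by $1$ lies in $\MM^\sigma(v_m)$.

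Conversely, let $E$ be either an object of $\MM^\sigma(v_m)$ or the shift $F[1]$ of an $f$-stable sheaf of class $v_m$. By Lemma \ref{basic}, $\wh E$ is a sheaf of class $we^{mH'}$, its torsion subsheaf $T$ lies in $\BB_Y\cap W_{1,Y}$, and $\wh E/T$ is $f$-stable. Proposition \ref{twist}(2) gives $T=0$. So $\wh E(-mH')\in\MM^s(w)$, which proves (1) and (2).

For (3), suppose that $F$ is $f$-stable with $\ch(F)\equiv v_m+\sum[Z_i]$ modulo $N_k$, where the $Z_i$ are horizontal of dimension $k$. Put $Q=\bigoplus\OO_{Z_i}$. By (F2) and (F3), $\dim_S\Psi^0Q=k$ and $\dim_S\Psi^1Q<k$. Since $\mu(F)=\mu(v_m)$, Lemma \ref{basic} applies to $F$. If $T$ is the torsion subsheaf of $\wh F$, then $\wh F/T$ is $f$-stable and
\[
 \ch(\wh F/T)\equiv we^{mH'}-\ch(T\oplus\Psi^0Q)\pmod{N_k}.
\]
The sheaf $T\oplus\Psi^0Q$ lies in $\BB_Y\cap W_{1,Y}$ and has $\dim_S\ge k$. This contradicts Proposition \ref{twist}(2).
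\end{proof}

When $w$ has rank one, $\MM^s(w)$ is the stack of all torsion-free sheaves of class $w$. So, after a twist, the complexes considered in \cite[Remark 5.3]{CL} are exactly the stable objects of their class for a polynomial stability of type W1.

\appendix
\section{Polynomial stabilities of type W1}\label{app}

Following \cite{Ba} and \cite[Section 4]{CL}, a stability $\sigma$ of type W1 has heart $\Ap$ and central charge
\[
 Z_\sigma(E)(z)=\sum_{i=0}^n\rho_iz^i\int_X\omega^i\ch(E)\,U .
\]
Here $\omega$ is ample, and $U$ is a real class whose degree zero part is $1$. The complex numbers $\rho_0,\dots,\rho_{n-2},-\rho_{n-1},-\rho_n$ lie in the upper half plane and are pairwise non-collinear. Their phases satisfy
\[
 \phi(\rho_0),\ \phi(-\rho_{n-1})\ >\ \phi(-\rho_n)\ >\ \phi(\rho_i)\qquad(1\le i\le n-2).
\]
Phases of objects are compared for $z\gg0$. The next lemma is a variant of \cite[Lemma 4.1]{CL}.

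\begin{lemma}\label{W1}
A $\sigma$-semistable $E\in\Ap$ of nonzero rank is a PT complex, and $H^{-1}(E)$ is slope semistable for $\omega$. A PT complex with $H^{-1}(E)$ slope stable for $\omega$ is $\sigma$-stable.
\end{lemma}

\begin{proof}
The first statement is part of \cite[Lemma 4.1]{CL}. For the second, let $0\to E'\to E\to E''\to0$ be exact in $\Ap$ with $E',E''\ne0$. The phase of $E$ tends to $\phi(-\rho_n)$.

If $E'$ has rank zero, it is a sheaf of dimension $i$ with $1\le i\le n-2$. Its phase tends to $\phi(\rho_i)<\phi(-\rho_n)$.

If $E''$ has rank zero, it has dimension $n-1$ or $0$, since $H^0(E'')$ has finite length. Its phase tends to $\phi(-\rho_{n-1})$ or $\phi(\rho_0)$, and both exceed $\phi(-\rho_n)$.

Otherwise $F'=H^{-1}(E')$ has rank $r'$ with $0<r'<r$. The polynomial $Z_\sigma(E')/r'-Z_\sigma(E)/r$ then has leading coefficient $(\xi(F')\cdot\omega^{n-1})(-\rho_{n-1})$, a negative multiple of $-\rho_{n-1}$.

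In all three cases $E'$ has smaller phase than $E$.
\end{proof}

\end{document}
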